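# Golf-course area and conversion delays in martensites: Rigorous bounds for strain-pseudospin models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quench simulations of strain-pseudospin models have suggested that austenite-to-martensite pathways close at a temperature $T_4$ well below the Landau transition $T_0$. The accompanying Vogel-Fulcher delays look alike for scalar and vector order parameters, and were attributed to a shrinking golf-course in the Brillouin zone. We study the same Hamiltonians analytically. Under an explicit condition on the parameters, we prove that the mean conversion time is bounded independently of lattice size and initial seeds. For the simulated parameters the condition holds up to $0.94\,T_0$, so there is no divergence at $T_4=0.68\,T_0$ or $0.81\,T_0$, even in the thermodynamic limit. We then make the golf-course picture quantitative. Near $T_0$ the conversion barrier is, within constant factors, the smaller of the lattice side and the inverse golf-course area. For sparse seeds and large energy scales, the same quantity fixes the logarithm of the incubation time. The resulting Vogel-Fulcher exponent is $1$ for vector order parameters and $3/2$ for the scalar one.

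## I. INTRODUCTION

In protein folding, a golf-course is a flat energy landscape in which a small target must be found before a funnel can guide the descent [1]. Martensites, which form from austenite by a first-order lattice distortion [2], have an analogous landscape in Fourier space. Their strain-pseudospin Hamiltonians [3] are quadratic, and the wave vectors of negative energy fill a region that shrinks on warming.

Monte Carlo quenches have been reported for the square-rectangle (SR) transition, which has a scalar order parameter (OP) [4]. They were extended to the triangle-centered rectangle (TCR), square-oblique (SO) and triangle-oblique (TO) transitions, which have vector OPs [5]. Shankaraiah [6] related the vector-OP delays to the size of the golf-course. The delays were fitted to a Vogel-Fulcher law diverging at $T_4$, above which an infinite entropy barrier was inferred. Later simulations of a cubic-tetragonal model interpret such delays through an effective search temperature [7]. These conclusions rest on finite lattices and finite holding times.

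Rigorous work has followed two other lines. In continuum elasticity, the least energy of an inclusion of given volume is known for several sets of variants [8]. In particular, Rüland and Tribuzio [9] found the exponent $3/5$ for a planar two-variant model, and stress-free polygonal inclusions were constructed in Refs. [10]. These results are static. Metastable lifetimes have been bounded for short-range spin models and for long-range ferromagnetic chains [11]. The compatibility interaction, however, changes sign and is not absolutely summable. Elastic forces can produce pseudospinodal nucleation [12], and in other models they produce barriers that grow with the system [13]. A true divergence at $T_4$ on an infinite lattice is therefore a real possibility.

In this paper we exclude that possibility, locate the actual divergence, and find its exponent. To our knowledge these are the first rigorous bounds on conversion times for these models. We use the continuum ideas of Refs. [8–10] for the barrier, but prove every lattice estimate needed.

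Section II defines the models. Section III states and proves three theorems. Section IV summarizes them and lists what remains open.

## II. STRAIN-PSEUDOSPIN HAMILTONIANS AND DYNAMICS

Each site of a periodic lattice of $N=L^2$ sites carries a pseudospin $S=(S_2,S_3)$. It is either zero (austenite) or one of $N_v$ unit vectors (martensite):

- SR: $(\pm1,0)$.
- TCR: $(1,0)$ and $(-\frac12,\pm\frac{\sqrt3}2)$.
- SO: $(\pm1,\pm1)/\sqrt2$.
- TO: $(\pm1,0)$ and $(\pm\frac12,\pm\frac{\sqrt3}2)$.

There are $q=N_v+1$ values, and distinct values are at least a unit distance apart. The number of martensite sites is $V=\sum_k|S(k)|^2$, where the Fourier transform is unitary and $k\in(-\pi,\pi]^2$.

The Hamiltonian [3,5,6] is $\beta H=\kappa E$, with

$$E=-hV+Q,\qquad Q=\xi^2G+a\|PS\|^2. \tag{2.1}$$

Here $a=A_1/2>0$ is the elastic stiffness. The wall term is

$$G=\sum_{\langle rr'\rangle}|S(r)-S(r')|^2=\sum_kK^2|S(k)|^2,\qquad K_\mu=2\sin(k_\mu/2).$$

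The compatibility term is defined by

$$(PS)(k)=v(k)\cdot S(k),\qquad v=(\cos2\theta,\ \gamma\sin2\theta),\qquad v(0)=0, \tag{2.2}$$

where $\theta$ is the polar angle of $K$. The kernel is $U=vv^T$, as follows from eliminating the compressional strain. The compatibility equation (2.6a) of Ref. [6] gives $\gamma=1$, while the square-lattice coefficients listed there give $\gamma=\sqrt2$. We allow both values for SO and take $\gamma=1$ otherwise.

Temperature enters through $\kappa=E_0\bar\varepsilon^2$ and the driving force $h=-g_L>0$. With $\tau=(T-T_c)/(T_0-T_c)$, the Landau minima give

$$\bar\varepsilon=\tfrac34\big(1+\sqrt{1-8\tau/9}\big),\qquad h=\bar\varepsilon(\bar\varepsilon-1)\qquad\text{(TCR)},$$

$$\bar\varepsilon^2=\tfrac23\big(1+\sqrt{1-3\tau/4}\big),\qquad h=2\bar\varepsilon^2(\bar\varepsilon^2-1)\qquad\text{(others)}. \tag{2.3}$$

Both $\kappa$ and $h$ increase on cooling, and $h\propto T_0-T$ near $T_0$. Constants $c,C>0$ may change from line to line. They depend only on $a$, $\xi$ and a fixed upper bound on $h$. We write $x\asymp y$ for $cy\le x\le Cy$.

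We use continuous-time Metropolis dynamics, in place of the sweeps of Ref. [6]. Each site, at unit rate, proposes one of its $N_v$ other values uniformly, and accepts it with probability $\min(1,e^{-\kappa\Delta E})$. Let $t(m)$ be the first time that $V\ge m$. The conversion time is $t_m=t(N/2)$.

The dynamics is reversible for the weight $W=e^{-\kappa E}$. Configurations that differ at one site are joined by a conductance $J=\min(W,W')/N_v$. A standard identity [14] gives the mean time to reach a set $\mathcal T$ from $S_0$. It is the effective resistance between them, times $\sum_{S\notin\mathcal T}W(S)\,\mathrm{Prob}_S(S_0\text{ before }\mathcal T)$. Hence, for any path from $S_0$ to $\mathcal T$,

$$\langle t_{\mathcal T}\rangle\le\Big(\sum_{\rm path}J^{-1}\Big)\sum_{S\notin\mathcal T}W(S). \tag{2.4}$$

We also need to pass from continuum textures to the lattice. Let $P_c$ be the continuum operator obtained by replacing $K$ with $k$ in (2.2). It annihilates every field

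$$D\psi=\big(2\psi_{xy},\ \gamma^{-1}(\psi_{yy}-\psi_{xx})\big).$$

Regard lattice fields as constant on the unit squares centered at the sites.

**Lemma 1.** For any lattice field $S$ and periodic square-integrable field $f$,

$$\|PS\|^2\le C\big[G(S)+\|S-f\|^2+\|P_cf\|^2\big]. \tag{2.5}$$

*Proof.* Inside the zone, the continuum Fourier coefficient of $S$ is $S(k)\prod_\mu\sin(k_\mu/2)/(k_\mu/2)$, and the product is at least $4/\pi^2$. The symbols of $P$ and $P_c$ differ by at most $C|K|$. Thus $\|PS\|^2\le C[G+\|P_cS\|^2]$. Finally, $P_c$ is bounded. ∎

Suppose $f$ is a piecewise constant pseudospin texture. Call a unit square a *defect* if it meets a wall of $f$, or if $S\ne f$ on it. With $n$ defects, Lemma 1 gives

$$Q(S)\le C\big(n+\|P_cf\|^2\big). \tag{2.6}$$

## III. RESULTS AND DISCUSSIONS

### A. Golf-course areas and conversion times

The first result concerns arbitrary seeds at a fixed energy scale.

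**Theorem 1.** Suppose $\kappa\ge1$ and

$$\xi_*^2\equiv\xi^2-\frac{\gamma a}{4}\ge0,\qquad \zeta\equiv\frac h2-\frac1\kappa\ln\big(1+N_ve^{-\kappa\xi_*^2}\big)>0. \tag{3.1}$$

Then, for every $L$ and every initial configuration,

$$\langle t_m\rangle\le\exp(C\kappa\zeta^{-21}). \tag{3.2}$$

Reference [6] uses $\xi=1$, $a=2$, $T_0=1$, $T_c=0.9$ and $E_0\ge3$. Then $\xi_*^2=0.5$ for $\gamma=1$, and $\xi_*^2>0.29$ for $\gamma=\sqrt2$. For $T\le0.94$, Eq. (2.3) gives $\kappa>3.6$ and $\kappa h>2$, whereas $2\ln(1+N_ve^{-\kappa\xi_*^2})<1.8$. So (3.1) holds uniformly across the reported values $T_4=0.68$ and $0.81$. **The conversion time does not diverge at $T_4$, even as $L\to\infty$.** As $E_0$ grows, the range of (3.1) extends to within an exponentially small distance of $T_0$.

The independence of $L$ depends on the form of the kernel. If instead $U(k)\ge u_0>0$ for all $k\neq0$, then $E\ge V[au_0(1-V/N)-h]$. The barrier is then extensive for $h<au_0$, as in the models of Refs. [13].

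The bound (3.2) is far longer than the simulated $10^4$ sweeps, so it does not conflict with the data. It shows that $T_4$ marks a finite-time crossover. Insensitivity to $E_0$ is no evidence against this. At fixed $L$ and holding time, all acceptance probabilities tend to $0$ or $1$ as $E_0\to\infty$, whatever the barrier.

We now turn to the golf-course. The spectrum of (2.1) is the matrix

$$\epsilon(k)=(\xi^2K^2-h)I+aU(k).$$

Let $\mathcal A$ be the fraction of the Brillouin zone in which its lowest eigenvalue is negative. For vector OPs, $U$ has rank one, so that eigenvalue is $\xi^2K^2-h$. The golf-course is therefore a disc at small $h$. The petals drawn in Ref. [6] belong to individual matrix elements.

For SR only $\epsilon_{22}$ is present, and the petals are real. At small $h$,

$$\mathcal A\simeq\frac1{8\pi^2\xi^2}\int_0^{2\pi}(h-a\cos^22\theta)_+\,d\theta .$$

Expanding about the four diagonals, we obtain

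$$\mathcal A\simeq\frac{h}{4\pi\xi^2}\quad\text{(vector)},\qquad \mathcal A\simeq\frac{h^{3/2}}{3\pi^2\xi^2\sqrt a}\quad\text{(scalar)}. \tag{3.3}$$

Set $\alpha=1$ for vector OPs and $\alpha=3/2$ for SR, and define

$$\ell=\min(L,h^{-\alpha})\asymp\min(L,1/\mathcal A).$$

Let the barrier $\Gamma$ be the least possible maximum of $E$ along a single-site path from pure austenite to $V\ge N/2$. In the next two theorems $h\le h_0$ and $L\ge L_0$, where $h_0$ and $L_0$ depend only on $a$ and $\xi$. For SO with $\gamma=\sqrt2$, only the lower bounds are asserted.

**Theorem 2.** The barrier obeys

$$\Gamma\asymp\min(L,1/\mathcal A). \tag{3.4}$$

**Theorem 3.** Let $\kappa\xi^2\ge4\ln N$, and start with at most $c\ell$ seeds, placed arbitrarily. There is an integer $m_*\asymp\ell^{1+1/\alpha}$ such that, for $m_*\le m\le N/2$,

$$c\kappa\ell\le\ln\langle t(m)\rangle\le C\kappa\ell+\kappa hm. \tag{3.5}$$

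The same bounds hold for the harmonic mean used in Ref. [6], with times rounded up to integers.

Consider lattices with $L\gg h^{-\alpha}$. The proofs show that no nonzero texture with $V\le m_*$ has negative energy, whereas some textures with $V\le Ch^{-1-\alpha}$ do. Entry into the funnel thus first becomes possible at volumes of order $h^{-1-\alpha}$. Define the incubation time $t_{\rm inc}=t(m)$, with $m\ge m_*$ any fixed multiple of this volume. Then (3.5) gives

$$\frac{\ln\langle t_{\rm inc}\rangle}{\kappa}\asymp\frac1{\mathcal A}\asymp\begin{cases}(T_0-T)^{-1}&\text{vector OP},\\[2pt] (T_0-T)^{-3/2}&\text{scalar OP}.\end{cases} \tag{3.6}$$

This is a Vogel-Fulcher law for vector OPs and a stronger divergence for SR. Both are activated, and both are centered on $T_0$. When $L\le C/h$, Eq. (3.5) instead gives $\ln\langle t_m\rangle\asymp\kappa L$ for all four transitions. Small lattices therefore hide the difference between scalar and vector OPs.

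### B. Local rearrangements of strain textures

Theorem 1 rests on the fact that any texture containing much austenite can be improved inside boxes of a fixed size. We average over translated boxes, in the spirit of sliding localization for Coulomb systems [15]. The trial textures are standard laminates [2].

Let $\eta$ be a small reciprocal integer, put $R=\eta^{-10}$, and assume $L>R$. Let $B$ run over the $N$ translates of an $R\times R$ box.

**Lemma 2.** For every $S$ there is a fully martensitic $S'$ with the following property. If $S^B$ equals $S'$ in $B$ and $S$ elsewhere, then

$$R^{-2}\sum_B[E(S)-E(S^B)]\ge h(N-V)+\xi_*^2G(S)-C\eta N. \tag{3.7}$$

*Proof. Step 1: coarse twins with the same local mean.* Let $M$ be the moving average over a square of side $\eta^{-7}$. The values of $MS$ lie in the convex hull of the variants. Divide the lattice into rectangular cells with sides between $\eta^{-6}$ and $2\eta^{-6}$. In each cell let $z$ be one value of $MS$ in that cell. Then $|z-MS|\le C\eta$.

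For a unit vector $n$ at angle $\theta$,

$$D[(n\cdot x)^2/2]=(\sin2\theta,\,-\gamma^{-1}\cos2\theta),$$

and this vector takes every direction as $\theta$ varies. Suppose $z$ lies between two vectors $z_1$ and $z_2$. A suitably oriented stack of strips, with period $w$, values $z_1,z_2$ and mean $z$, then equals $z+D\psi$, where $|\psi|\le Cw^2$ and $|\nabla\psi|\le Cw$. Cutting $\psi$ off within a distance $w$ of the boundary of a region keeps $D\psi$ bounded, and changes it only in that layer.

Every $z$ lies between a variant and a point $z'$ that itself lies between two variants. Laminate each cell with period $\eta^{-4}$, and then laminate its $z'$ strips with period $\eta^{-2}$. Let $S'$ be the result sampled at the lattice sites. The boundary layers, and the unit squares that meet walls, occupy a fraction at most $C\eta^2$ of each cell. Elsewhere $S'=z+D\psi$, where $\psi$ vanishes near cell boundaries.

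It follows that $G(S')+G(z)\le C\eta^2N$. Lemma 1, applied to $S'-z$, gives $\|P(S'-z)\|\le C\eta\sqrt N$. Since $\|PMS\|\le\|PS\|\le C\sqrt N$, we have

$$\|PS'\|^2\le\|PS\|^2+C\eta N. \tag{3.8}$$

The integral of $D\psi$ over a cell vanishes, so the cell averages of $S'-z$ are $O(\eta^2)$. Cells cut by the averaging square cover a fraction $O(\eta)$ of it. Hence $|M(S'-MS)|\le C\eta$. For $|k|<\eta^8$, the symbol of $M$ is $1+O(\eta)$. Writing $\delta\equiv S'-S=(S'-MS)+(M-1)S$, we find

$$\sum_{|k|<\eta^8}|\delta(k)|^2\le C\eta^2N. \tag{3.9}$$

*Step 2: localizing the elastic energy.* The element $U_{23}$ changes sign across the zone boundary. To remove this jump, put $\chi=\min(1,K^2/4)$ and

$$\tilde U=U+\chi\begin{pmatrix}\gamma/2&-U_{23}\\-U_{23}&\gamma/2\end{pmatrix}.$$

Since $|U_{23}|\le\gamma/2$,

$$U\le\tilde U\le U+\tfrac14\gamma K^2I. \tag{3.10}$$

The off-diagonal element $(1-\chi)U_{23}$ vanishes on the zone boundary. Thus $\tilde U$ is bounded and periodic, and is locally Lipschitz away from $k=0$, with gradient at most $C/|k|$.

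Summing over translates gives the exact identity

$$R^{-2}\sum_B\langle1_B\delta,\tilde U1_B\delta\rangle=\sum_{k,p}F(p)\,\delta(k)^\dagger\tilde U(k+p)\delta(k), \tag{3.11}$$

where $F(p)=|\sum_{r\in B}e^{-ip\cdot r}|^2/(NR^2)$ is a probability distribution. Its marginal in $p_\mu$ is at most $\pi^2/(LRp_\mu^2)$. So $|p_\mu|>\eta^9$ has probability at most $2\pi\eta$.

For the remaining $p$, and for $|k|\ge\eta^8$, we have $\|\tilde U(k+p)-\tilde U(k)\|\le C\eta$. Smaller $k$ are controlled by (3.9). Using (3.10) and $G(\delta)\le G(S)+C\eta N$, we get

$$R^{-2}\sum_B\|P1_B\delta\|^2\le\|P\delta\|^2+\tfrac14\gamma G(S)+C\eta N. \tag{3.12}$$

*Step 3: adding the terms.* We have $S^B=S+1_B\delta$ and $R^{-2}\sum_B1_B=1$. Expanding the square and using (3.12), then (3.8),

$$R^{-2}\sum_B\big(\|PS\|^2-\|PS^B\|^2\big)\ge\|PS\|^2-\|PS'\|^2-\tfrac14\gamma G(S)-C\eta N\ge-\tfrac14\gamma G(S)-C\eta N .$$

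The Landau term contributes exactly $h(N-V)$ to the left side of (3.7). The wall term contributes $\xi^2[G(S)-G(S')]+O(N/R)$. Adding the three contributions proves the lemma. ∎

### C. Free-energy release and bounded delays

We now prove Theorem 1 using free-energy dissipation, a method that goes back to Holley [16]. Choose $\eta\asymp\zeta$, with a sufficiently small constant of proportionality.

If $L\le R$, apply (2.4) to a path that converts each site at most once. Since $|E|\le CN\le CR^2$, this already gives (3.2). Assume from now on that $L>R$.

*Total dissipation.* Let $\mu_t$ be the distribution at time $t$, and put $\varphi=\sqrt{\mu_t/W}$. Define

$$\mathcal D_r=\sum J\,(\Delta\varphi)^2,$$

summed over unordered pairs of configurations that differ only at $r$. The free energy $\mathcal F=\sum_S\mu_t\ln(\mu_t/W)$ obeys $|\mathcal F|\le C\kappa N$. The master equation, with $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$, gives $-\dot{\mathcal F}\ge4\sum_r\mathcal D_r$. Therefore

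$$\int_0^\infty\sum_r\mathcal D_r\,dt\le C\kappa N. \tag{3.13}$$

*Active boxes.* Local stresses need not be bounded uniformly in $L$, but their mean square is. Any change of the spins in $B$ alters $E$ by at most $R^2Y_B$, where

$$Y_B=C\Big(1+R^{-2}\sum_{r\in B}|(US)(r)|\Big),\qquad \sum_BY_B^2\le C_1N. \tag{3.14}$$

The second relation follows from the Cauchy-Schwarz inequality and the boundedness of $U$.

Let $b(r)=1$ if $S(r)$ differs from its left neighbor, and $b(r)=0$ otherwise. Then $\sum_rb(r)\le G$. Define

$$\Omega_B(S)=\prod_{r\in B}\frac{e^{-\kappa\xi_*^2b(r)}}{1+N_ve^{-\kappa\xi_*^2}}.$$

For fixed spins outside $B$, these weights sum to one, as is seen by summing each row from right to left. Put

$$x_B=R^{-2}\big[E(S)-E(S^B)+\kappa^{-1}\ln\Omega_B(S)\big]\le Y_B.$$

If $V\le N/2$, Lemma 2 gives $\sum_Bx_B\ge(\zeta-C\eta)N\ge3\eta N$.

Call $B$ *active* if $x_B\ge\eta$ and $Y_B\le C_1/\eta$. Boxes with $x_B<\eta$ contribute at most $\eta N$ to the sum. By (3.14), so do boxes with $Y_B>C_1/\eta$. Every configuration with $V\le N/2$ therefore has at least $\eta^2N/C_1$ active boxes.

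*Active boxes dissipate.* Suppose $B$ is active for $S$. Then

$$W(S)/W(S^B)\le\Omega_B(S)\,e^{-\kappa\eta R^2}.$$

Join $S$ to $S^B$ by at most $R^2$ single-site steps inside $B$. Each step has $J\ge W(S)e^{-\kappa C_1R^2/\eta}/N_v$. Telescoping $\varphi$ along this path, and using Cauchy-Schwarz,

$$\mu_t(S)\le2e^{-\kappa\eta R^2}\Omega_B(S)\mu_t(S^B)+2R^2N_v\,e^{\kappa C_1R^2/\eta}\sum_{\rm steps}J(\Delta\varphi)^2. \tag{3.15}$$

Sum this over all $S$ for which $B$ is active. In the first term, $\mu_t(S^B)$ is at most the marginal probability of the spins outside $B$, so $\sum_S\Omega_B(S)\mu_t(S^B)\le1$. In the second term, each step is used by at most $q^{R^2}$ configurations $S$. Summing also over $B$, we obtain

$$\frac{\eta^2N}{C_1}\,\mu_t(V\le N/2)\le2Ne^{-\kappa\eta^{-19}}+e^{C\kappa\eta^{-21}}\sum_r\mathcal D_r. \tag{3.16}$$

Average (3.16) over the time interval $[0,t]$ and use (3.13). The factor $N$ cancels. For small $\eta$,

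$$\mathrm{Prob}(t_m>t)\le\frac1t\int_0^t\mu_s(V\le N/2)\,ds\le\frac14+\frac{e^{C\kappa\eta^{-21}}}{t}.$$

At $t=4e^{C\kappa\eta^{-21}}$ the right side is $1/2$, for every initial configuration. Restarting at multiples of this time gives $\langle t_m\rangle\le2t$. This proves Theorem 1. ∎

### D. Funnel entry and the conversion barrier

*Lower bound in Theorem 2.* We count the modes available to the structure factor $|S(k)|^2$. This is a periodic-lattice version of the Fourier argument of Refs. [8,9]. Let $0<V<N$, put $\omega=Q/V$, and suppose first that $\omega$ is small.

Nonzero spin differences have lengths between 1 and 2. Hence

$$\sum_k2(1-\cos nk_x)|S(k)|^2=\sum_r|S(r+n\hat x)-S(r)|^2\le2nG_x,$$

where $G_x$ is the horizontal part of $G$. Average this over $1\le n\le n_0$. For $|k_x|\ge2\pi/n_0$, the average of $2(1-\cos nk_x)$ is at least one. Treat $k_y$ likewise, and take $n_0=\lfloor\xi^2/(8\omega)\rfloor$. The weight outside the square $|k_x|,|k_y|<2\pi/n_0$, whose side is at most $C\omega$, is then at most $2n_0G\le V/4$.

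For SR, modes with $\cos^22\theta>4\omega/a$ also carry weight at most $V/4$. The remaining modes in the square satisfy $\big||k_x|-|k_y|\big|\le C\omega^{3/2}$.

In both cases, weight at least $V/2$ lies on at most $C(1+\omega L)(1+\omega^\alpha L)$ modes. Each mode carries at most $V^2/N$, so

$$N/V\le C\big(1+\omega L+\omega^{1+\alpha}N\big).$$

For $V\le c_0N$, with $c_0$ small, the first term on the right can be absorbed. Thus

$$Q\ge c_1\min(L,V^\nu),\qquad \nu=\frac{\alpha}{1+\alpha}. \tag{3.17}$$

If $\omega$ is not small, then $Q\ge cV$, and (3.17) holds as well.

Take $m_*=\lfloor c_2\ell^{1/\nu}\rfloor$, with $c_2$ small. For $V\le m_*$ we have $V\le c_0N$, $V^\nu\le L$ and $hV\le c_2^{1-\nu}V^\nu$. Consequently

$$E\ge Q/2\quad\text{for }V\le m_*,\qquad Q\ge c\ell\quad\text{for }V=m_*. \tag{3.18}$$

Every conversion path passes through $V=m_*$, so $\Gamma\ge c\ell$.

*Upper bound for vector OPs, with $\gamma=1$.* We use the linearized polygonal inclusions of Refs. [10], written out so that they can be checked.

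Take a regular $n$-gon of unit inradius, whose side normals $u_j$ are at angles $\theta_0+2\pi j/n$. Put $\sigma=\sin(\pi/n)$. Place an inner $n$-gon with vertices $u_j/(1+\sigma)$. The ring between the polygons consists of $n$ side triangles, each based on an outer side, and $n$ corner triangles, each based on an inner side.

Let $u$ be the unit normal to the base of a corner triangle, pointing toward its outer vertex. Define

$$g(x)=\begin{cases}-\sigma x&\text{inner polygon},\\ (u_j\cdot x-1)u_j&\text{side triangles},\\ -\sigma x+\Big(u\cdot x-\dfrac{\cos(\pi/n)}{1+\sigma}\Big)u&\text{corner triangles},\\ 0&\text{outside}.\end{cases} \tag{3.19}$$

These expressions agree at all vertices, so $g$ is continuous. Its gradient is symmetric, so $g=\nabla\psi$.

In the ring, $D\psi=(\sin2\theta,-\cos2\theta)$, where $\theta$ is the angle of $u_j$ or $u$. Elsewhere $D\psi=0$. The choice $n=3$, $\theta_0=\pi/4$ gives the TCR variants, which are also TO variants. The choice $n=4$, $\theta_0=\pi/8$ gives the SO variants. In each case $P_cD\psi=0$, and martensite fills a fraction $2\sigma/(1+\sigma)>0.8$ of the polygon.

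Finitely many disjoint scaled copies of the polygon cover $3/4$ of a unit square. To see this, repeatedly fill most of the uncovered part with small squares and put one copy in each. We obtain a fixed stress-free pattern with martensite fraction above $0.6$.

Tile the sample by squares of side $R=L/\lceil Lh/C_0\rceil$. In one square after another, grow the pattern by dilation, in steps of at most one lattice spacing. Each step changes $O(R)$ sites, which we change one at a time.

When $j$ squares are complete, there are at most $C(j+1)R$ defects, and $V\ge0.55jR^2$. By (2.6),

$$E\le C(j+1)R-0.55\,hjR^2. \tag{3.20}$$

Either $R=L\le C_0/h$ and $j\le1$, or $C_0/2\le hR\le C_0$. For a large fixed $C_0$, both cases give $E\le C\ell$ along the whole path.

*Upper bound for SR.* Let $X,Y$ be coordinates along the diagonals. The symbol of $P_c$ has modulus $2|k_Xk_Y|/k^2$. So $f=(\partial_Y\phi,0)$ obeys $\|P_cf\|\le2\|\partial_X\phi\|$. Take

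$$\phi=\big(w'-w|X|/R-|Y|\big)_+,\qquad w=C_0/h,\qquad R=w^{3/2},\qquad 0\le w'\le w.$$

This describes a twinned rhombic lens with $\|\partial_X\phi\|^2\le2w^3/R=2R$. The bound is additive over disjoint lenses. The full lenses, with $w'=w$, have area $2wR$ and tile the plane. If $L\ge20R$, those contained in the sample cover at least $(L-4R)^2\ge0.64N$.

Grow these lenses successively by raising $w'$ in unit steps. When $j$ are complete, (2.6) gives

$$E\le C(j+1)R-hjwR\le CR,$$

provided $C_0$ is large. If $L<20R$, instead thicken a single diagonal stripe, one row at a time. It has $P_cf=0$ and $O(L)$ defects, so $E\le CL$. In both cases $\Gamma\le C\ell$. This proves Theorem 2. ∎

Each of these paths has $O(N)$ steps. On large lattices, with $C_0$ large, the first completed square or lens has $E<0$ and $V\asymp h^{-1-\alpha}$, as stated in Sec. III A.

### E. Incubation times

We now prove Theorem 3. Keep only the bonds along a path that visits every site once. Since $\kappa\xi^2\ge4\ln N$,

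$$\sum_Se^{-\kappa Q/4}\le q\big(1+N_ve^{-\kappa\xi^2/4}\big)^{N-1}\le qe^{N_v}. \tag{3.21}$$

A configuration with $n$ seeds has $E\le Cn$, as does every configuration obtained by erasing some of them.

*Lower bound.* Stationarity of $W$ implies $\mu_t\le W/W(S_0)$ at all times. By reversibility, the probability flux into $\{V=m_*\}$ is then at most

$$\frac N{W(S_0)}\sum_{V=m_*}W(S)\le Nqe^{N_v}e^{C\kappa n-c\kappa\ell},$$

where we used (3.18) and (3.21). Now let $n$ be at most a small multiple of $\ell$. For large $\ell$ we have $n<m_*$, and the prefactor is absorbed because $\ln N\le\kappa\xi^2/4$. Hence, for $m\ge m_*$,

$$\mathrm{Prob}\big(t(m)\le t\big)\le t\,e^{-c\kappa\ell}. \tag{3.22}$$

This gives the lower bound in (3.5). It also gives $\langle1/\lceil t(m)\rceil\rangle\le te^{-c\kappa\ell}+1/t$. Choosing $t=e^{c\kappa\ell/2}$ proves the lower bound for the harmonic mean.

*Upper bound.* Erase the seeds one at a time, and then follow the path of Sec. III D until $V\ge m$. This path has $O(N)$ steps and $E\le C\ell$, so its resistance is at most $CNe^{C\kappa\ell}$. By (3.21),

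$$\sum_{V<m}W(S)\le qe^{N_v}e^{\kappa hm}.$$

Equation (2.4) now gives the upper bound in (3.5). The harmonic mean does not exceed the arithmetic mean, so it obeys the same bound. This proves Theorem 3. ∎

## IV. SUMMARY AND FURTHER WORK

We have derived bounds on conversion in the SR, TCR, SO and TO strain-pseudospin models.

(i) Under condition (3.1), the mean conversion time is bounded independently of lattice size and seeding. This covers the parameters of Ref. [6] up to $0.94\,T_0$ and rules out an infinite barrier at $T_4$.

(ii) Near $T_0$, the barrier to 50% conversion is of order $\min(L,1/\mathcal A)$. This turns the association of small golf-courses with long delays into a scaling law.

(iii) For sparse seeds and $\kappa\xi^2\ge4\ln N$, the incubation time obeys (3.6). Vector OPs have a Vogel-Fulcher divergence at $T_0$. The scalar OP has exponent $3/2$, so the two cases are not asymptotically alike.

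Several questions remain open. We have not derived the finite-time fit near $T_4$, or the log-normal histograms seen with 2% seeding. For full 50% conversion on large lattices, where Theorems 1 and 3 both apply and $\zeta\asymp h$, we have only

$$c\,h^{-\alpha}\le\kappa^{-1}\ln\langle t_m\rangle\le C\,h^{-21}.$$

The exponent 21 has not been optimized. For SO with $\gamma=\sqrt2$, Theorem 1 and all the lower bounds hold, but we lack an inclusion giving the matching upper bound. It would also be useful to extend Lemma 2 to the three-dimensional models of Ref. [7].
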